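\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\rg}{\operatorname{range}}
\allowdisplaybreaks

\begin{document}
\title{Studentized Range Inference with Sharp Power and Error Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planning a study around Tukey's range test requires knowing which configuration of $k$ normal means is hardest to detect at a given effect size. We prove that when $k$ is even and the noncentrality is fixed, the power is uniquely minimized by two equal clusters of means, for every level and any degrees of freedom. When $k$ is odd, the same power formula is a valid lower bound and is tight up to a factor $1-k^{-2}$ in the noncentrality. We also prove, for every $k$ and all symmetric log-concave errors, that the most even split between two endpoints makes the sample range stochastically largest among means of bounded range. This gives the exact worst-case family-wise error rate (FWER) in selecting all good populations. The main tool is an identity that assigns the sample maximum and minimum to two independent synthetic samples and turns the power problem into a comparison of planar convex sets.
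\end{abstract}

\section{Introduction}\label{s:intro}

Comparing several treatments is among the most common tasks in applied statistics. For example, clinical researchers ask which of several regimens differ, and plant breeders want to discard inferior varieties without losing any that is close to the best. The classical procedures for both questions are based on the range of the sample means. The studentized range test of \citet{tukey} makes all pairwise comparisons with exact family-wise error rate (FWER) in balanced designs, and the procedures of \citet{lam} and \citet{finner} retain all good populations with a prescribed probability.

To choose a sample size, an investigator usually specifies the standard deviation of the population means in units of the error standard deviation \citep{cohen}, or equivalently the noncentrality parameter. This number determines the power of the $F$ test. It does not determine the power of the range test, which also depends on how the means are arranged. \citet{david} computed the power under various arrangements, and \citet{ramsey} compared multiple comparison procedures under several standard ones, including two equal clusters of means. \citet{hayter} rigorously identified least favorable configurations when the alternative is described by range-type restrictions on the means.

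However, these results do not give the minimum power at a fixed noncentrality, and to our knowledge this minimum has not been determined for general $k$. The usual tools do not apply. Two vectors with the same average and standard deviation are comparable in the majorization order only if one is a permutation of the other, so the Schur-concavity theorem of \citet{marshall} gives no information. Log-concavity of the acceptance probability helps to minimize it over a convex set, whereas here it has to be maximized over a sphere. A companion problem arises in subset selection and equivalence testing, where the probability of a small sample range is minimized over means of bounded range. \citet{giani} reduced that problem to configurations with $r$ means at one endpoint and $k-r$ at the other. The natural candidate is $r=\lfloor k/2\rfloor$, but we know of no proof that covers all $k$.

In this article, we solve the first problem exactly for every even $k$ and up to a factor $1-k^{-2}$ in the noncentrality for odd $k$, and we solve the second problem for every $k$. Both answers come from one explicit integral $B_c$. For independent $X_i\sim\mathrm{N}(\mu_i,1)$ and every $c>0$, we show that
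\begin{equation}\label{sandwich}
B_c\{\rg(\bmu)/2\}\;\leq\;\PP\Big(\max_i X_i-\min_i X_i\leq c\Big)\;\leq\; B_c\{\sd(\bmu)\},
\end{equation}
with equality throughout for two equal clusters. For the upper bound, we write the probability in terms of two independent synthetic samples, one for the maximum and one for the minimum. All dependence on $\bmu$ is then carried by a convex set in the plane, and two equal clusters maximize every chord of this set in a fixed direction.

Section \ref{section2} states the two problems, introduces the decoupling identity and gives the main results. Section \ref{section3} turns them into a sample size calculation and derives the minimum power for many groups. Section \ref{section4} discusses what remains open. Proofs of the lemmas are in the appendices.

\section{Methodology}\label{section2}

\subsection{Problem Statement}

Let $X_i=\mu_i+\epsilon_i$ ($i=1,\ldots,k$; $k\geq2$), where the errors are independent with a common density $f$. Except in Section \ref{selection} and Appendix \ref{proof:convex}, $f$ is the standard normal density $\phi$. With $\bar\mu=k^{-1}\sum_i\mu_i$, write
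$$
\sd(\bmu)=\Big\{\frac1k\sum_{i=1}^k(\mu_i-\bar\mu)^2\Big\}^{1/2},\qquad \rg(\bmu)=\max_i\mu_i-\min_i\mu_i,
$$
and let $P_c(\bmu)=\PP\{\rg(\mathbf X)\leq c\}$ for $c>0$. The noncentrality is $k\,\sd(\bmu)^2$. Given $\delta>0$, our targets are
\begin{equation}\label{problems}
\text{(a)}\ \sup\{P_c(\bmu):\sd(\bmu)\geq\delta\},\qquad
\text{(b)}\ \inf\{P_c(\bmu):\rg(\bmu)\leq2\delta\}.
\end{equation}

Tukey's test declares at least one pair different when $\rg(\mathbf X)>c_\alpha\hat\sigma$. Here $\hat\sigma>0$ is independent of $\mathbf X$, its law does not depend on $\bmu$, and $c_\alpha$ gives FWER $\alpha$. A known variance corresponds to $\hat\sigma=1$. The power and the minimum power are
\begin{equation}\label{power}
\Pi(\bmu)=1-\EE\,P_{c_\alpha\hat\sigma}(\bmu),\qquad \Pi_{\min}(\delta)=\inf\{\Pi(\bmu):\sd(\bmu)\geq\delta\}.
\end{equation}
After rescaling, this covers every normal design whose estimated pairwise differences have a common variance, because these variances determine the covariance matrix of the differences.

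Fix $c$, put $a=c/2$, and define
\begin{equation}\label{Atau}
A(x)=\int_{-a}^a f(y-x)\,dy,\qquad \tau(x)=\frac{f(a-x)}{A(x)}.
\end{equation}
The function $A$ is even and satisfies
\begin{equation}\label{logA}
-(\log A)'(x)=\tau(x)-\tau(-x).
\end{equation}
Decomposing according to the index and the position $t+a$ of the largest observation gives
\begin{equation}\label{basic}
P_c(\bmu)=\int_{\RR}\prod_{i=1}^kA(\mu_i-t)\sum_{i=1}^k\tau(\mu_i-t)\,dt.
\end{equation}
When $r$ means equal $\delta$ and the rest equal $-\delta$, this becomes
\begin{equation}\label{G}
G_c(r,\delta)=\int_\RR A(\delta-t)^rA(\delta+t)^{k-r}\big\{r\tau(\delta-t)+(k-r)\tau(-\delta-t)\big\}\,dt.
\end{equation}
We use (\ref{G}) for all real $r\in[0,k]$ and set
$$B_c(\delta)=G_c(k/2,\delta).$$
Let $\bmu^\star(\delta)$ be the vector with $\lfloor k/2\rfloor$ entries equal to $\delta$ and the others equal to $-\delta$. For even $k$, we have $B_c(\delta)=P_c\{\bmu^\star(\delta)\}$.

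\subsection{Decoupled Copies}\label{copies}

The maximum and the minimum of $\mathbf X$ are dependent. For the event $\{\rg(\mathbf X)\leq c\}$, this dependence can be absorbed into a change of the error distribution. Since
$$
\frac1{\tau(x)}=\frac1{\phi(a)}\int_{-a}^ae^{-x(a-y)}\phi(y)\,dy,
$$
$\tau$ is positive, real analytic and strictly increasing, and it decays exponentially as $x\to-\infty$. Hence
$$u(x)=\int_{-\infty}^x\tau(y)\,dy$$
is finite and strictly convex, and it increases from $0$ to $\infty$. Integrating (\ref{logA}) gives the factorization
\begin{equation}\label{factor}
A(x)=\Gamma e^{-u(x)}e^{-u(-x)},\qquad\text{where }\Gamma=A(0)e^{2u(0)}.
\end{equation}
Let $\xi_1,\ldots,\xi_k,\xi_1',\ldots,\xi_k'$ be independent with distribution function $e^{-u(-x)}$, and form two synthetic samples $\widetilde X^1_i=\mu_i+\xi_i$ and $\widetilde X^2_i=\mu_i-\xi_i'$. Define
\begin{gather*}
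U(t)=\sum_{i=1}^ku(\mu_i-t),\qquad L(t)=\sum_{i=1}^ku(t-\mu_i),\\
\Omega=\{(x,x'):x\geq U(t)\text{ and }x'\geq L(t)\text{ for some }t\in\RR\}.
\end{gather*}
The set $\Omega$ is convex because $U$ and $L$ are convex. Let $d(y)$ be the length of the chord $\{x:(x,y-x)\in\Omega\}$, with $d(y)=0$ if it is empty. We define $\Omega^\star$ and $d^\star$ in the same way from
$$U^\star(t)=\frac k2\{u(\delta-t)+u(-\delta-t)\},\qquad L^\star(t)=U^\star(-t).$$
The set $\Omega^\star$ is symmetric under exchanging the two coordinates.

\begin{lemma}\label{lemma1}
For every $\bmu\in\RR^k$,
$$
P_c(\bmu)=\Gamma^k\,\PP\Big(\max_i\widetilde X^1_i\leq\min_i\widetilde X^2_i\Big)=\Gamma^k\int_0^\infty e^{-y}d(y)\,dy,
$$
and $B_c(\delta)=\Gamma^k\int_0^\infty e^{-y}d^\star(y)\,dy$. We have $d(y)>0$ for all large $y$. Whenever $d(y)>0$, there are $t_1<t_2$ such that
\begin{equation}\label{ends}
U(t_1)+L(t_1)=U(t_2)+L(t_2)=y,\qquad U(t_1)-U(t_2)=d(y).
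\end{equation}
\end{lemma}

Lemma \ref{lemma1} is proved in Appendix \ref{proof:lemma1}. The constant $\Gamma$ depends on $c$ but not on $\bmu$, so it cancels when two configurations are compared.

\subsection{Inference with Guaranteed Power}\label{guarantee}

By Lemma \ref{lemma1}, the upper bound in (\ref{sandwich}) follows if $d(y)\leq d^\star(y)$ for all $y$. As in Steiner symmetrization, we slide each chord of $\Omega$ until its midpoint is on the diagonal. The endpoints of the new chord turn out to be sums of values of
$$p_h(m)=\tfrac12\{u(h+m)+u(h-m)\},\qquad h\in\RR,\ m\geq0.$$
The derivatives of $p_h(m)$ with respect to $h$ and $m^2$ are, respectively,
\begin{equation}\label{TD}
T_h(m)=\frac{\tau(h+m)+\tau(h-m)}2,\qquad D_h(m)=\frac{\tau(h+m)-\tau(h-m)}{4m},
\end{equation}
with $D_h(0)=\tau'(h)/2$. Both are positive. If $p_h(m)$ were convex in $m^2$ for all $h$, Jensen's inequality would finish the argument. This convexity can fail for $h>0$, and the next lemma provides a substitute.

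\begin{lemma}\label{lemma2}
Let $h>0$ and $\kappa(m)=T_{-h}(m)/T_h(m)$. Then
\begin{itemize}
\item[(i)] $\kappa$ is strictly increasing on $[0,\infty)$;
\item[(ii)] $D_{-h}$ is strictly increasing on $[0,\infty)$;
\item[(iii)] $D_{-h}(m)+\kappa(b)D_h(m)\leq D_{-h}(b)+\kappa(b)D_h(b)$ whenever $0\leq m<b$.
\end{itemize}
\end{lemma}

These inequalities show that unequal values of $m$ can be equalized, provided that $h$ is adjusted at the same time.

\begin{lemma}\label{lemma3}
Let $h>0$, and let $m_1,\ldots,m_k\geq0$ satisfy $\sum_im_i^2\geq k\delta^2$. Then
$$\Big(\sum_{i=1}^kp_h(m_i),\ \sum_{i=1}^kp_{-h}(m_i)\Big)\in\Omega^\star.$$
This point is in the interior of $\Omega^\star$ unless $m_1=\cdots=m_k=\delta$.
\end{lemma}

Lemmas \ref{lemma2} and \ref{lemma3} are proved in Appendices \ref{proof:lemma2} and \ref{proof:lemma3}. They lead to our main result.

\begin{theorem}\label{thm1}
Let the errors be standard normal, and let $c,\delta>0$. If $\sd(\bmu)\geq\delta$, then
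$$P_c(\bmu)\leq B_c(\delta).$$
Equality holds if and only if $k$ is even and $\bmu$ equals $\bmu^\star(\delta)$ up to a permutation and a common shift.
\end{theorem}

\begin{proof}
Take $y$ with $d(y)>0$, and take $t_1<t_2$ as in (\ref{ends}). Put
$$t_0=(t_1+t_2)/2,\qquad h=(t_2-t_1)/2,\qquad m_i=|\mu_i-t_0|.$$
By (\ref{ends}), $L(t_2)-L(t_1)=d(y)$ as well, so
\begin{align*}
\sum_{i=1}^kp_h(m_i)&=\frac{U(t_1)+L(t_2)}2=\frac{y+d(y)}2,\\
\sum_{i=1}^kp_{-h}(m_i)&=\frac{U(t_2)+L(t_1)}2=\frac{y-d(y)}2.
\end{align*}
In addition,
\begin{equation}\label{pyth}
\sum_{i=1}^km_i^2=k\,\sd(\bmu)^2+k(\bar\mu-t_0)^2\geq k\delta^2.
\end{equation}
Lemma \ref{lemma3} places $\frac12(y+d(y),\,y-d(y))$ in $\Omega^\star$. Being symmetric and convex, $\Omega^\star$ contains the segment from this point to its mirror image. Thus $d^\star(y)\geq d(y)$, and Lemma \ref{lemma1} gives the inequality.

The point is interior, and hence $d^\star(y)>d(y)$, unless every $m_i$ equals $\delta$. In that case (\ref{pyth}) forces $t_0=\bar\mu$. Then each $\mu_i-\bar\mu$ is $\pm\delta$, and the two signs occur equally often. For any other $\bmu$, we therefore have $d^\star(y)>d(y)$ for all large $y$, and the inequality is strict. For even $k$, equality at $\bmu^\star(\delta)$ holds by definition.
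\end{proof}

\subsection{Selection with FWER Control}\label{selection}

We now turn to problem (b) in (\ref{problems}), where normality is not needed. The main step is to compare the different splits $r$.

\begin{lemma}\label{lemma4}
Let $f$ be a positive, even and log-concave density on $\RR$. Then $r\mapsto G_c(r,\delta)$ is finite and convex on $[0,k]$, and $G_c(r,\delta)=G_c(k-r,\delta)$. In particular, it is nondecreasing in $|r-k/2|$.
\end{lemma}

The proof is in Appendix \ref{proof:convex}. We combine it with the reduction to two-point configurations of \citet{giani}, whose short argument is included below.

\begin{theorem}\label{thm2}
Let $f$ be any even log-concave density, and let $c,\delta>0$. If $\rg(\bmu)\leq2\delta$, then
$$P_c(\bmu)\geq P_c\{\bmu^\star(\delta)\}.$$
When $f$ is positive, we also have $P_c\{\bmu^\star(\delta)\}\geq B_c(\delta)$.
\end{theorem}

\begin{proof}
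First let $f$ be positive. After a common shift, $\bmu\in[-\delta,\delta]^k$. A convolution of log-concave functions is log-concave \citep{prekopa}, and $\{\mathbf x:\rg(\mathbf x)\leq c\}$ is convex. Hence $\log P_c$ is concave and attains its minimum over the cube at a vertex. The values of $P_c$ at the vertices are $G_c(r,\delta)$ for $r=0,\ldots,k$, so Lemma \ref{lemma4} gives both claims.

For general $f$, add independent $\mathrm N(0,\eta^2)$ noise to each error. The resulting density is positive, even and log-concave. Since $\rg(\mathbf X)$ has no atoms, the first inequality is preserved as $\eta\to0$.
\end{proof}

Theorems \ref{thm1} and \ref{thm2} together prove (\ref{sandwich}); for constant $\bmu$, it is an identity by (\ref{basic}). Because the extremal configurations do not depend on $c$, the results carry over to studentized statistics.

\begin{corollary}\label{cor1}
For normal errors, let $\beta(\delta)=1-\EE\,B_{c_\alpha\hat\sigma}(\delta)$. If $k$ is even, then $\Pi_{\min}(\delta)=\beta(\delta)$, and the minimum is attained only at permutations and common shifts of $\bmu^\star(\delta)$. For every $k$, with $\delta'=\delta(1-k^{-2})^{-1/2}$,
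\begin{equation}\label{odd}
\Pi\{\bmu^\star(\delta)\}\leq\beta(\delta)\leq\Pi_{\min}(\delta)\leq\Pi\{\bmu^\star(\delta')\}\leq\beta(\delta').
\end{equation}
\end{corollary}

\begin{proof}
Condition on $\hat\sigma$. Theorem \ref{thm1} gives the claim for even $k$ and the second inequality in (\ref{odd}). Theorem \ref{thm2} gives the first and the last. The third holds because $\sd\{\bmu^\star(\delta')\}$ equals $\delta$ for odd $k$ and $\delta'$ for even $k$.
\end{proof}

For subset selection, call population $i$ good if $\mu_i\geq\max_j\mu_j-2\delta$, and discard it if $X_i<\max_jX_j-c\hat\sigma$. The FWER is the probability that some good population is discarded.

\begin{corollary}\label{cor2}
For any even log-concave $f$, the maximum FWER of this rule over $\bmu\in\RR^k$ equals $1-\EE\,P_{c\hat\sigma}\{\bmu^\star(\delta)\}$.
\end{corollary}

\begin{proof}
Raise the mean of every population that is not good to $\max_j\mu_j-2\delta$, keeping the errors fixed. A good population that was discarded is still discarded. All populations are now good, so an error occurs exactly when $\rg(\mathbf X)>c\hat\sigma$. Theorem \ref{thm2} bounds the probability of this event, and $\bmu^\star(\delta)$ attains the bound.
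\end{proof}

\begin{rmk}
Like Corollary \ref{cor1}, the results of \citet{hayter} guarantee the power of Tukey's test, but over different sets of alternatives. Under $\rg(\bmu)\geq2\delta$, the least favorable vector is $(-\delta,0,\ldots,0,\delta)$. Since $\sd(\bmu)\geq\delta$ implies $\rg(\bmu)\geq2\delta$, the power at this vector is a lower bound for $\Pi_{\min}(\delta)$. Its noncentrality, however, is only $2\delta^2$, compared with the specified $k\delta^2$. By Theorem \ref{thm2}, $\beta(\delta)$ is always at least as large as that bound, and for even $k$ it cannot be improved.
\end{rmk}

\section{Computational Strategy}\label{section3}

\subsection{Efficient Determination of Sample Size}

Computing $\Pi_{\min}(\delta)$ from its definition is a nonconvex optimization over $\bmu$, and a numerical search does not certify a global minimum. Corollary \ref{cor1} replaces the search by the single integral
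\begin{equation}\label{Bformula}
B_c(\delta)=\frac k2\int_\RR\{A(\delta-t)A(\delta+t)\}^{k/2}\{\tau(\delta-t)+\tau(-\delta-t)\}\,dt,
\end{equation}
followed by an average over $\hat\sigma$. In a one-way layout with $n$ observations per group, we have $\delta=\sqrt n\,f_0$, where $f_0$ is the standard deviation of the population means divided by that of the errors. Algorithm \ref{alg} summarizes the calculation.

\begin{algorithm}[ht]
\caption{Sample size for Tukey's test.}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Number of groups $k$, FWER level $\alpha$, effect size $f_0>0$ and target power $\pi_0<1$.
\STATE Set $n=1$.
\REPEAT
\STATE Set $n=n+1$ and $\nu=k(n-1)$.
\STATE Find the upper $\alpha$ point $c_\alpha$ of the studentized range with parameters $(k,\nu)$.
\STATE Evaluate $\beta=1-\EE\,B_{c_\alpha\hat\sigma}(\sqrt n\,f_0)$ by (\ref{Bformula}), where $\nu\hat\sigma^2\sim\chi^2_\nu$.
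\UNTIL{$\beta\geq\pi_0$.}
\STATE \textbf{Output:} $n$.
\end{algorithmic}
\end{algorithm}

The output guarantees power $\pi_0$ at every configuration with effect size at least $f_0$. For even $k$, no smaller sample size does so. For odd $k$ and a known variance, (\ref{odd}) shows that the corresponding calculation exceeds the necessary sample size by a factor of at most $k^2/(k^2-1)$ before rounding. This factor is $25/24$ for five groups and $49/48$ for seven.

\subsection{Number of Groups and Minimum Power}

Knowing the least favorable configuration also gives the limit of the minimum power as $k$ grows. Let
$$\psi(z)=\int_0^\infty e^{-s-z^2/(4s)}\,ds=zK_1(z),\qquad z>0,$$
where $K_1$ is the modified Bessel function. The function $\psi$ decreases strictly from $1$ to $0$, and it describes the limiting null distribution of the range \citep{gumbel}.

\begin{corollary}\label{cor3}
Let the errors be normal with known variance, fix $\alpha\in(0,1)$, and let $\zeta$ solve $\psi(\zeta)=1-\alpha$. If $\delta_k>0$ and $\delta_k\sqrt{2\log k}\to\lambda\in[0,\infty)$ as $k\to\infty$, then
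$$\Pi_{\min}(\delta_k)\longrightarrow1-\psi(\zeta\cosh\lambda).$$
\end{corollary}

The proof is in Appendix \ref{proof:limit}. Thus, to guarantee a fixed power in $(\alpha,1)$, Tukey's test needs a noncentrality of order $k/\log k$. The $\chi^2$ test needs only order $\sqrt k$, although it does not identify which pairs differ.

\section{Discussions}\label{section4}

We have shown that two equal clusters of means are extremal for the sample range in two opposite senses. Among normal means with a given standard deviation, they make it stochastically smallest. Among means with a given range, they make it stochastically largest. The first fact gives the minimum power of Tukey's test at a specified effect size, and the second gives the worst-case FWER in selecting all good populations.

Several questions remain. For odd $k$, we have not identified the exact optimizer in problem (a) of (\ref{problems}). We expect it to be $\bmu^\star(\delta')$, but we prove only (\ref{odd}), because symmetrizing a chord discards the information that $k$ means cannot be split evenly. Theorem \ref{thm1} uses normality through Lemma \ref{lemma2}, and it would be useful to know which other densities satisfy that lemma. Finally, with unequal group sizes the acceptance region is in general no longer described by a single moving window, so Lemma \ref{lemma1} would need to be replaced.

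\begin{thebibliography}{99}
\bibitem[Cohen(1988)]{cohen} Cohen, J. (1988). \emph{Statistical Power Analysis for the Behavioral Sciences}. Lawrence Erlbaum, 2nd edition.

\bibitem[David et~al.(1972)]{david} David, H.~A., Lachenbruch, P.~A., and Brandis, H.~P. (1972). The power function of range and Studentized range tests in normal samples. \emph{Biometrika}, 59:161--168.

\bibitem[Ellis et~al.(1976)]{ellis} Ellis, R.~S., Monroe, J.~L., and Newman, C.~M. (1976). The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Communications in Mathematical Physics}, 46:167--182.

\bibitem[Finner and Giani(1994)]{finner} Finner, H. and Giani, G. (1994). Closed subset selection procedures for selecting good populations. \emph{Journal of Statistical Planning and Inference}, 38:179--199.

\bibitem[Giani and Finner(1991)]{giani} Giani, G. and Finner, H. (1991). Some general results on least favorable parameter configurations with special reference to equivalence testing and the range statistic. \emph{Journal of Statistical Planning and Inference}, 28:33--47.

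\bibitem[Gumbel(1947)]{gumbel} Gumbel, E.~J. (1947). The distribution of the range. \emph{The Annals of Mathematical Statistics}, 18:384--412.

\bibitem[Hayter and Liu(1990)]{hayter} Hayter, A.~J. and Liu, W. (1990). The power function of the Studentised range test. \emph{The Annals of Statistics}, 18:465--468.

\bibitem[Lam(1986)]{lam} Lam, K. (1986). A new procedure for selecting good populations. \emph{Biometrika}, 73:201--206.

\bibitem[Marshall and Olkin(1974)]{marshall} Marshall, A.~W. and Olkin, I. (1974). Majorization in multivariate distributions. \emph{The Annals of Statistics}, 2:1189--1200.

\bibitem[Pr\'ekopa(1973)]{prekopa} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum}, 34:335--343.

\bibitem[Ramsey(1978)]{ramsey} Ramsey, P.~H. (1978). Power differences between pairwise multiple comparisons. \emph{Journal of the American Statistical Association}, 73:479--485.

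\bibitem[Tukey(1953)]{tukey} Tukey, J.~W. (1953). The problem of multiple comparisons. Manuscript, Princeton University.
\end{thebibliography}

\begin{appendices}

\section{Proof of Lemma \ref{lemma1}}\label{proof:lemma1}

By (\ref{basic}) and (\ref{factor}),
\begin{equation}\label{UL}
P_c(\bmu)=\Gamma^k\int_\RR e^{-U(t)-L(t)}\{-U'(t)\}\,dt.
\end{equation}
The two synthetic samples are independent, with $\PP(\max_i\widetilde X_i^1\leq t)=e^{-U(t)}$ and $\PP(\min_i\widetilde X_i^2\geq t)=e^{-L(t)}$. The integral in (\ref{UL}) is therefore $\PP(\max_i\widetilde X^1_i\leq\min_i\widetilde X^2_i)$.

The function $U$ decreases strictly from $\infty$ to $0$, and $L$ increases strictly from $0$ to $\infty$. With $\gamma=L\circ U^{-1}$, we have
$$\Omega=\{(x,x'):x>0,\ x'\geq\gamma(x)\}.$$
Substituting $x=U(t)$ and then $y=x+x'$ turns the integral in (\ref{UL}) into
$$\int_0^\infty e^{-x-\gamma(x)}\,dx=\iint_\Omega e^{-x-x'}\,dx\,dx'=\int_0^\infty e^{-y}d(y)\,dy.$$
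The same calculation, starting from (\ref{G}) with $r=k/2$, gives the formula for $B_c(\delta)$.

The function $x+\gamma(x)$ is continuous and convex on $(0,\infty)$, and it tends to $\infty$ at both ends. Hence the chord $\{x:x+\gamma(x)\leq y\}$ is empty or a compact interval, and its length is positive for all large $y$. When the length is positive, both endpoints satisfy $x+\gamma(x)=y$. Writing them as $U(t_1)>U(t_2)$ gives (\ref{ends}). \qed

\section{Proof of Lemma \ref{lemma2}}\label{proof:lemma2}

\subsection{Truncated Normal Representation}

Let $M(x)=\int_{-a}^ae^{xy}\phi(y)\,dy=e^{x^2/2}A(x)$ and $\ell=\log M$. Then $M$ is even, and
\begin{equation}\label{tauM}
\tau(x)=\frac{\phi(a)e^{ax}}{M(x)},\qquad \tau(x)-\tau(-x)=x-\ell'(x).
\end{equation}
For $h\geq0$, let $Y$ follow $\mathrm N(h,1)$ conditioned on $[-a,a]$. Its density is $g(y)=e^{hy}\phi(y)/M(h)$. Write
$$C_m=\EE\cosh(mY),\qquad S_m=\EE\sinh(mY),\qquad N_m=C_m^2-S_m^2.$$
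For $m\geq0$, we have $0\leq S_m<C_m$ and $C_m\pm S_m=M(h\pm m)/M(h)$. Substituting (\ref{tauM}) into (\ref{TD}) gives, for $m>0$,
\begin{equation}\label{formulas}
\begin{aligned}
T_{\pm h}(m)&=\tau(\pm h)\,\frac{C_m\cosh(am)\mp S_m\sinh(am)}{N_m},\\
D_{\pm h}(m)&=\tau(\pm h)\,\frac{C_m\sinh(am)\mp S_m\cosh(am)}{2mN_m}.
\end{aligned}
\end{equation}
We need two monotonicity facts. Both use the observation that $\cosh(by)/\cosh(my)$ increases in $y\geq0$ when $b>m\geq0$. Consequently, reweighting a fixed density on $[0,a]$ by $\cosh(my)$ gives a family that is stochastically increasing in $m\geq0$.

\medskip\noindent\textbf{Fact 1.} \emph{The even function $\ell''$ is nonincreasing on $[0,\infty)$.}

This is a one-site GHS inequality of the type studied by \citet{ellis}, and we include a direct proof. Let $Y'$ be an independent copy of $Y$, and put $W=(Y+Y')/2$ and $R=(Y-Y')/2$. Then $\ell''(h)=\operatorname{Var}(Y)=2\EE R^2$. The density of $(W,R)$ is proportional to $\exp(2hw-w^2-r^2)$ on $\{|w|+|r|\leq a\}$. Thus $\EE(R^2\mid W)$ is a decreasing function of $|W|$ that does not depend on $h$. The density of $|W|$ is proportional to $\cosh(2hw)$ times a function free of $h$, so $|W|$ is stochastically increasing in $h\geq0$. Fact 1 follows.

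\medskip\noindent\textbf{Fact 2.} \emph{For $h>0$, the function $\theta(m)=S_m/\{C_m\tanh(am)\}$ is positive and nondecreasing on $(0,\infty)$.}

Folding the integrals onto $[0,a]$ shows that $\theta(m)$ is the mean of
$$\tanh(hy)\,\frac{\tanh(my)}{\tanh(ma)}$$
under the density proportional to $\cosh(my)\cosh(hy)\phi(y)$ on $[0,a]$. This law is stochastically increasing in $m$. The displayed function is positive and increasing in $y\in(0,a]$. It is also nondecreasing in $m$, because its logarithmic derivative in $m$ is
$$\frac1m\Big\{\frac{2my}{\sinh(2my)}-\frac{2ma}{\sinh(2ma)}\Big\}\geq0.$$
Fact 2 follows.

\subsection{Parts (i) and (ii)}

By (\ref{formulas}), for $m>0$,
$$\kappa(m)=\frac{\tau(-h)}{\tau(h)}\cdot\frac{1+\theta(m)\tanh^2(am)}{1-\theta(m)\tanh^2(am)},$$
where the denominator is positive. Fact 2 and continuity at $0$ give (i).

Next, (\ref{formulas}) gives $D_{-h}(m)=\tau(-h)\,\EE\sinh\{m(a+Y)\}/(2mN_m)$. For $m>0$ and $h\geq0$, it follows that
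\begin{equation}\label{logD}
\frac{\partial}{\partial m}\log D_{-h}(m)=\frac{\EE[(a+Y)\cosh\{m(a+Y)\}]}{\EE\sinh\{m(a+Y)\}}-\frac1m-\int_{h-m}^{h+m}\ell''(x)\,dx.
\end{equation}
The first term on the right is the mean of the strictly increasing function $(a+y)\coth\{m(a+y)\}$ under the density proportional to $e^{hy}\sinh\{m(a+y)\}\phi(y)$ on $(-a,a)$. It is therefore strictly increasing in $h$. By Fact 1, the integral is largest at $h=0$. For $h>0$, the value of (\ref{logD}) thus strictly exceeds its value at $h=0$. The latter is nonnegative, since (\ref{tauM}) and Fact 1 show that
$$D_0(m)=\frac14\Big\{1-\frac1m\int_0^m\ell''(x)\,dx\Big\}$$
is nondecreasing. This proves (ii).

\subsection{Part (iii)}

By continuity, we may assume $0<m<b$. Put
$$\rho_s=\frac{\sinh(am)}{\sinh(ab)},\qquad\rho_c=\frac{\cosh(am)}{\cosh(ab)}.$$
Expanding (\ref{formulas}) gives
$$
T_h(b)D_{-h}(m)+T_{-h}(b)D_h(m)=\frac{\tau(h)\tau(-h)\sinh(ab)\cosh(ab)}{N_b}\cdot\frac{\rho_sC_mC_b-\rho_cS_mS_b}{mN_m}.
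$$
The last factor equals $1/b$ at $m=b$. Hence (iii) is equivalent to
\begin{equation}\label{Lambda}
\Lambda:=mN_m-b(\rho_sC_mC_b-\rho_cS_mS_b)\geq0.
\end{equation}
On $[-a,a]$, define
\begin{align*}
w(y)&=S_m\cosh(my)-C_m\sinh(my),\\
V(y)&=w(y)-\rho_cS_m\cosh(by)+\rho_sC_m\sinh(by).
\end{align*}
Then $V(\pm a)=0$ and $\EE V'(Y)=-\Lambda$. Since $g'(y)=(h-y)g(y)$, integration by parts gives
\begin{equation}\label{stein}
\Lambda=\EE\{(h-Y)V(Y)\}.
\end{equation}
The function $V$ has three properties.

\begin{itemize}
\item[(V1)] \emph{$\EE V(Y)\geq0$.} Indeed, $\EE w(Y)=0$, so Fact 2 gives
$$\EE V(Y)=\rho_sC_mS_b-\rho_cS_mC_b=C_mC_b\,\frac{\sinh(am)}{\cosh(ab)}\,\{\theta(b)-\theta(m)\}\geq0.$$

\item[(V2)] \emph{$V(-y)\geq V(y)$ for $0\leq y\leq a$.} The difference equals $2C_m\{\sinh(my)-\rho_s\sinh(by)\}$. It is nonnegative because $\sinh(my)/\sinh(by)$ decreases on $(0,a]$.

\item[(V3)] \emph{There is $z\in[-a,a]$ such that $V$ is nonnegative and unimodal on $[-a,z]$, and nonpositive on $[z,a]$.} Since $C_m>S_m\geq0$, we have $w'<0$, and so
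$$V'''-b^2V'=(m^2-b^2)w'>0.$$
Thus $V'$ has no interior local maximum at which $V'\geq0$. It follows that $\{y:V'(y)<0\}$ is an interval. This interval is nonempty, because $V(\pm a)=0$ and $V$ is not identically zero. Let $y_-<y_+$ be its endpoints. Then $V$ starts at $0$, is nondecreasing on $[-a,y_-]$, decreases on $[y_-,y_+]$, and is nondecreasing on $[y_+,a]$, where it ends at $0$. Take $z$ to be its zero in $[y_-,y_+]$.
\end{itemize}

If $z\leq h$, then (\ref{stein}), (V1) and (V3) give
$$\Lambda=\EE\{(z-Y)V(Y)\}+(h-z)\,\EE V(Y)\geq0.$$
If $z>h$, then (V3) shows that $(h-y)V(y)\geq0$ outside $(h,z)$. For $y\in(h,z)$, the reflected point $2h-y$ lies in $[-y,y]\subset[-a,z]$. Unimodality and (V2) give
$$V(2h-y)\geq\min\{V(-y),V(y)\}=V(y).$$
Since $g(2h-y)=g(y)$, keeping only the contributions of $(2h-z,h)$ and $(h,z)$ in (\ref{stein}) yields
$$\Lambda\geq\int_h^z(y-h)\{V(2h-y)-V(y)\}g(y)\,dy\geq0.$$
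This proves (\ref{Lambda}) in both cases. \qed

\section{Proof of Lemma \ref{lemma3}}\label{proof:lemma3}

For the given $h$ and $m_1,\ldots,m_k$, let $d_0=\sum_i\{p_h(m_i)-p_{-h}(m_i)\}>0$. We keep $d_0$ fixed and let $\mathbf s=(m_1^2,\ldots,m_k^2)$ vary over $[0,\infty)^k$. For each $\mathbf s$, the sum $\sum_i\{p_h(m_i)-p_{-h}(m_i)\}$ vanishes at $h=0$ and tends to $\infty$ with $h$. Its derivative in $h$ is $T_++T_->0$, where
$$T_\pm=\sum_{i=1}^kT_{\pm h}(m_i).$$
There is therefore a unique $h(\mathbf s)>0$ at which the sum equals $d_0$. Since $p_h(m)$ is real analytic and even in $m$, it is a smooth function of $(h,m^2)$, including at $m=0$. By the implicit function theorem,
$$\frac{\partial h}{\partial s_i}=-\frac{D_h(m_i)-D_{-h}(m_i)}{T_++T_-}.$$
Let $J(\mathbf s)=\sum_ip_{-h(\mathbf s)}(m_i)$. The point in the lemma is $(J(\mathbf s)+d_0,\,J(\mathbf s))$. The chain rule gives, at $h=h(\mathbf s)$,
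\begin{equation}\label{dJ}
\frac{\partial J}{\partial s_i}=\frac{T_+}{T_++T_-}\{D_{-h}(m_i)+\bar\kappa D_h(m_i)\}>0,\qquad\text{where }\bar\kappa=\frac{T_-}{T_+}.
\end{equation}

Consider a minimizer of $J$ on a simplex $\{\mathbf s\geq0:\sum_is_i=\text{constant}\}$, and suppose that its coordinates are not all equal. Relabel so that $b=m_1$ is the largest of the $m_i$ and $m_2<b$. The number $\bar\kappa$ is an average of the $\kappa(m_i)$ with positive weights $T_h(m_i)/T_+$. By Lemma \ref{lemma2}(i), $\omega=\bar\kappa/\kappa(b)$ lies in $(0,1)$. Now
$$D_{-h}+\bar\kappa D_h=(1-\omega)D_{-h}+\omega\{D_{-h}+\kappa(b)D_h\}.$$
By Lemma \ref{lemma2}(ii) and (iii), this function is strictly larger at $b$ than at $m_2$. Hence $\partial J/\partial s_1>\partial J/\partial s_2$, and a small transfer from $s_1$ to $s_2$ decreases $J$. This contradiction shows that the center of the simplex is the unique minimizer.

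By (\ref{dJ}), $J$ is also strictly increasing in each coordinate. Therefore $\sum_is_i\geq k\delta^2$ implies
$$J(\mathbf s)\geq J^\star:=J(\delta^2,\ldots,\delta^2),$$
with strict inequality unless every $m_i$ equals $\delta$. With $h^\star=h(\delta^2,\ldots,\delta^2)$, we have
$$(J^\star+d_0,\,J^\star)=\big(kp_{h^\star}(\delta),\,kp_{-h^\star}(\delta)\big)=\big(U^\star(-h^\star),\,L^\star(-h^\star)\big)\in\Omega^\star.$$
Increasing both coordinates of a point of $\Omega^\star$ by a positive amount gives an interior point of $\Omega^\star$. Both claims follow. \qed

\section{Proof of Lemma \ref{lemma4}}\label{proof:convex}

Here $f$ is positive, even and log-concave, hence continuous, and (\ref{logA}) holds. The function $A$ is even and log-concave, so it is nonincreasing in $|x|$. Log-concavity of $f$ also shows that
$$\frac1{\tau(x)}=\int_0^{2a}\frac{f(a-x-s)}{f(a-x)}\,ds$$
is nonincreasing in $x$. Write
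$$v_r(t)=A(\delta-t)^rA(\delta+t)^{k-r},\qquad q_r(t)=r\tau(\delta-t)+(k-r)\tau(-\delta-t),$$
and let $H(r)=\int_0^\infty v_r(t)q_r(t)\,dt$.

For $t>0$, we have $A(\delta-t)\geq A(\delta+t)$ and $\tau(\delta-t)\geq\tau(-\delta-t)$. Both $v_r(t)$ and $q_r(t)$ are then nonnegative, nondecreasing and convex in $r\in[0,k]$, and so is their product. Hence $H$ is nondecreasing and convex. It is finite, since $H(k)\leq G_c(k,\delta)\leq1$.

By (\ref{logA}), $v_r'(t)=v_r(t)\{q_r(t)-q_{k-r}(-t)\}$. In addition, $v_r(t)=v_{k-r}(-t)$, and $v_r(t)\to0$ as $t\to-\infty$. Integrating over $(-\infty,0)$ gives
$$\int_{-\infty}^0v_r(t)q_r(t)\,dt=v_r(0)+H(k-r).$$
Since $v_r(0)=A(\delta)^k$, we conclude that
$$G_c(r,\delta)=A(\delta)^k+H(r)+H(k-r).$$
The right side is finite, convex and symmetric about $k/2$. \qed

\section{Proof of Corollary \ref{cor3}}\label{proof:limit}

Let $b_k$ be the upper $1/k$ point of the standard normal distribution, so that $b_k/\sqrt{2\log k}\to1$ and $b_k\delta_k\to\lambda$. By Mills' ratio, $k\,\PP(\epsilon_1>b_k+x/b_k)\to e^{-x}$ uniformly for bounded $x$. Under $\bmu^\star(\delta_k)$, it follows that
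$$\sum_{i=1}^k\PP(X_i>b_k+x/b_k)\to e^{-x}\cosh\lambda,\qquad\sum_{i=1}^k\PP(X_i<-b_k-x'/b_k)\to e^{-x'}\cosh\lambda,$$
and each summand is $O(1/k)$. By independence,
$$\PP\Big(\max_iX_i\leq b_k+x/b_k,\ \min_iX_i\geq-b_k-x'/b_k\Big)\to\exp\{-(e^{-x}+e^{-x'})\cosh\lambda\}.$$
Thus $b_k\{\rg(\mathbf X)-2b_k\}$ converges in distribution to $2\log\cosh\lambda-\log(EE')$, where $E$ and $E'$ are independent standard exponential variables.

We have $\PP(EE'\geq z^2/4)=\psi(z)$. Applying the same convergence with all means equal gives $b_k(c_\alpha-2b_k)\to-\log(\zeta^2/4)$. Consequently,
$$\Pi\{\bmu^\star(\delta_k)\}\to1-\psi(\zeta\cosh\lambda).$$
The limit is unchanged when $\delta_k$ is replaced by $\delta_k(1-k^{-2})^{-1/2}$, so (\ref{odd}) completes the proof. \qed

\end{appendices}
\end{document}
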